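\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\half}{{\textstyle\frac{1}{2}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\begin{center}
{\large\bf Perturbation Series and Exact Spectrum of $q$-Deformed Dynamics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The $q$-deformed Heisenberg algebra has two realizations by undeformed variables, and each gives an expansion of the Hamiltonian in $f=\ln q$. The exact Hamiltonian acts on a geometric lattice whose offset appears in neither expansion. Three theorems relate these descriptions.
(I) For a wide class of regular and singular potentials the two Rayleigh--Schr\"odinger series agree to all orders. The all-orders equality of expectation values asserted in the literature fails at order $f^4$.
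(II) The common series is the asymptotic expansion of the exact energy level, uniformly in the offset. For analytic potentials a suitable truncation has error $O(e^{-c/f})$, and the dependence on the offset is bounded with an explicit exponent.
(III) The Coulomb problem has an exact quantization condition for every $q>1$. Its $n$-th level broadens into a band of asymptotic width $4(n\,n!)^{-2}(4/f)^{2n}e^{-\pi^2/2f}$, so the explicit exponent in (II) cannot be improved.
\end{abstract}

Quantum theories on non-commutative spaces serve as models of physics at very short distances. One of the simplest rests on the $q$-deformed Heisenberg algebra of Refs.~\cite{Heb,FLW}. Its effects are expected to be small, so it is natural to calculate energy levels by expanding in $f=\ln q$.

Two expansions are available. One deforms the potential and the other deforms the kinetic energy. Zhang and Osland \cite{ZO} found that they give the same shifts of order $f^2$ for the oscillator and the Morse potential, and Zhang \cite{Z1} extended this to regular potentials. In Ref.~\cite{Z2} he treated the Coulomb potential at order $f^2$. He also asserted that, for any potential, the expectation values of the two perturbations in an undeformed eigenstate agree to all orders.

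These results do not say whether either expansion describes the spectrum. In a Hilbert space representation the position takes values on a lattice, and representations with different offsets are inequivalent \cite{Heb,FLW,Sch}. We know of no earlier estimate connecting the expansions with the lattice eigenvalues. The convergent series of Ref.~\cite{Dick} is in a coupling constant at fixed $q$, and the solvable $q$-Coulomb problem of Ref.~\cite{FF} has a different Hamiltonian. For equally spaced lattices, the dependence on the offset is studied in Refs.~\cite{Louko,Gued}.

In this paper Theorem~{\it I} gives the correct form of the all-orders equivalence. Theorem~{\it II}, the main result, identifies the common series with the exact spectrum, up to exponentially small terms when the potential is analytic. Theorem~{\it III} calculates the leading such term for the Coulomb potential.

We begin with the background, in units where $\hbar$ and the mass are $1$. The algebra and the Hamiltonian are
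\begin{equation}
q^{1/2}XP-q^{-1/2}PX=iU,\quad UX=q^{-1}XU,\quad UP=qPU,\qquad H=\half P^2+V(X),
\end{equation}
with $q=e^f>1$. Put $\eta=q-q^{-1}$, $[A]=(q^A-q^{-A})/\eta$, $\partial=d/dx$ and $\theta=x\partial$. In both realizations of Ref.~\cite{FLW}, $U=q^{-\theta-1/2}$.

(I) In the $(\hat x,\hat p)$ system,
\begin{equation}
P=-i\partial,\qquad X=\hat X\equiv x\,\frac{[\theta+1]}{\theta+1}=\frac{[\theta]}{\theta}\,x .
\end{equation}

(II) In the $(\tilde x,\tilde p)$ system,
\begin{equation}
X=x,\qquad P=-iD,\qquad D\psi=\frac{[\theta+1]}{\theta+1}\,\partial\psi=\frac{\psi(qx)-\psi(x/q)}{\eta x}.
\end{equation}

We work on $I=\mathbb R$, or on $I=(0,\infty)$ with $\psi(0)=0$. Fix $m\ge0$ and put $w=(1+x^2)^{m/2}$. Fix also $0\le\gamma<1/2$ on the line, or $0\le\gamma<3/2$ on the half-line. A real potential, smooth for $x\ne0$, is called {\it admissible} if
\begin{equation}\label{adm}
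|\theta^kV|\le C_k\,(|x|^{-\gamma}+w),\qquad k=0,1,2,\dots,
\end{equation}
and, when $m>0$, also $V\ge cw$ for large $|x|$. It is called {\it analytic} if one can take $C_k=C^{k+1}k!$. Confining polynomials are analytic. So are the Coulomb, Yukawa and Coulomb-plus-linear potentials on the half-line. The Coulomb states of Ref.~\cite{Z2} vanish at the origin and form two copies of the half-line problem.

The operator $H_0=-\half\partial^2+V$ is self-adjoint on the space $\cD$ of functions that satisfy the boundary condition and have $\|\psi\|_\cD=\|\psi''\|+\|w\psi\|<\infty$. Indeed, write $V=V_1+V_2$, where $V_1$ is smooth, $V_1+C$ is comparable to $w$, $|V_1'|\le Cw$, and $V_2=O(|x|^{-\gamma})$ has bounded support. An integration by parts shows that the graph norm of $-\half\partial^2+V_1$ is equivalent to $\|\cdot\|_\cD$. The term $V_2$ has relative bound zero, because $|x|^{-\gamma}$ on the line and $x^{1-\gamma}$ on the half-line are locally square integrable.

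Below $\Sigma=\liminf_{|x|\to\infty}V$ the spectrum of $H_0$ consists of simple eigenvalues. We fix the $n$-th one, $\ve_0$, with normalized eigenfunction $\psi_0$. Its projection is $\Pi$ and its reduced resolvent is $R=(H_0-\ve_0)^{-1}(1-\Pi)$. Positive constants $C,c$ may depend on $V$ and $n$, and may change from line to line.

The two expansions of $H$ are
\[
\hat H=H_0+\sum_{j\ge1}f^{2j}\hat H_j,\qquad \tilde H=H_0+\sum_{j\ge1}f^{2j}\tilde H_j .
\]
In the first, $\hat H_j$ is a finite sum $\sum_l(\theta^lV)\,c_{jl}(\theta)$ with polynomials $c_{jl}$ independent of $V$. They are fixed by requiring that $V=x^k$ give $\hat X^k$ for every $k$. This is the prescription of Refs.~\cite{ZO,Z1,Z2}.

For the second, let $L=\theta+\half$ and let $T_a=e^{aL}$ be the unitary dilation $\psi(x)\mapsto e^{a/2}\psi(e^ax)$. Since $[A]/A=\eta^{-1}\int_{-f}^fe^{aA}da$,
\begin{equation}\label{avg}
D^2=\frac{[\theta+1]}{\theta+1}\frac{[\theta+2]}{\theta+2}\,\partial^2
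=\frac{f^2}{\eta^2}\int_{-1}^1\!\int_{-1}^1e^{f(t+3t')/2}\,T_{f(t+t')}\,dt\,dt'\;\partial^2 .
\end{equation}
Expanding in $L$ and applying Cauchy's estimate on $|f|=1$ gives
\begin{equation}\label{Hj}
\tilde H_j=\sum_{i=0}^{2j}\beta_{ji}L^i\partial^2,\qquad |\beta_{ji}|\le C\,2^i/i! .
\end{equation}

We first compare the two expansions with each other.

\medskip
{\bf Equivalence Theorem~{\it I}}: {\it For an admissible potential, the Rayleigh--Schr\"odinger series of $\hat H$ and $\tilde H$ at $\ve_0$ exist to all orders and are the same series $\sum_k\ve_kf^{2k}$.}
\medskip

Call $\phi$ a smooth vector of $\cD$ or of $L^2$ if $a\mapsto T_a\phi$ is $C^\infty$ in that space. By Eq.~(\ref{adm}),
\[
T_aH_0T_{-a}=-\half e^{-2a}\partial^2+V(e^ax)
\]
is a $C^\infty$ function of $a$ with values in the bounded operators $\cD\to L^2$. It is analytic near $a=0$ if $V$ is analytic. Taking inverses and integrating around $\ve_0$, we find the same properties for $T_a\Pi T_{-a}$ and $T_aRT_{-a}$ as operators $L^2\to\cD$.

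Choose an analytic vector $\phi$ of $T_a$ in $L^2$ with $\langle\psi_0,\phi\rangle=1$. Then $T_a\psi_0=(T_a\Pi T_{-a})T_a\phi$. So $\psi_0$ is a smooth vector of $\cD$, and an analytic one if $V$ is analytic. Both $\hat H_j$ and $\tilde H_j$ take smooth vectors of $\cD$ to smooth vectors of $L^2$, and $R$ takes them back. Hence for either choice of $H_j$ the recursion
\begin{equation}\label{RS}
\ve_k=\sum_{j=1}^k\langle\psi_0,H_j\psi_{k-j}\rangle,\qquad
\psi_k=R\sum_{j=1}^k(\ve_j-H_j)\psi_{k-j}
\end{equation}
is defined for all $k$. It gives the unique formal eigenpair with leading term $(\ve_0,\psi_0)$ and $\langle\psi_0,\psi_k\rangle=0$ for $k\ge1$.

The two systems are related by the familiar map $x^k\mapsto(k!/[k]!)\,x^k$, a deforming map of the kind used in Refs.~\cite{CZ,Fio}. As a formal series it is $S=e^{\omega(\theta)}$, where
\[
\omega(\theta+1)-\omega(\theta)=\ln\frac{\theta+1}{[\theta+1]} .
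\]
At each order in $f^2$ the right side is a polynomial, so there is a solution $\omega=O(f^2)$ with polynomial coefficients. The rules $g(\theta)x=xg(\theta+1)$ and $\partial g(\theta)=g(\theta+1)\partial$ give $S^{-1}xS=\hat X$ and $S^{-1}DS=\partial$. The series $S^{-1}VS$ has the form prescribed for $V(\hat X)$ and is correct on powers of $x$. Thus $\hat H=S^{-1}\tilde HS$. The coefficients of $S^{-1}$ preserve smooth vectors, so $S^{-1}$ takes the formal eigenvector of $\tilde H$ to one of $\hat H$ with the same eigenvalue. Uniqueness proves the theorem.

\medskip
{\bf Failure of the Equality of Expectation Values.} At order $f^2$, Theorem~{\it I} is the equality $\langle\hat H_1\rangle=\langle\tilde H_1\rangle$ of Refs.~\cite{ZO,Z1,Z2}. At the next order the expectation values differ. Take $V=-1/x$ and $\psi_0=2xe^{-x}$. Direct integration gives $\|D\psi_0\|^2=1/\cosh f$, so
\begin{equation}\label{ex1}
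\langle\psi_0,\tilde H\psi_0\rangle=\frac1{2\cosh f}-1=-\frac12-\frac{f^2}4+\frac{5f^4}{48}+\cdots .
\end{equation}
In the other system
\[
\hat X^{-1}=\frac1x\,\frac{\theta}{[\theta]}
=\frac1x\Bigl(1+\frac{f^2}6+\frac{f^4}{120}+\cdots\Bigr)\Bigl(1-\frac{f^2\theta^2}6+\frac{7f^4\theta^4}{360}+\cdots\Bigr).
\]
From $\langle x^{-1}e^{a\theta}\rangle=\cosh^{-2}(a/2)$ we get $\langle x^{-1}\theta^2\rangle=-\half$ and $\langle x^{-1}\theta^4\rangle=1$. Hence
\begin{equation}\label{ex2}
\langle\psi_0,\hat H\psi_0\rangle=-\frac12-\frac{f^2}4-\frac{f^4}{24}+\cdots .
\end{equation}
Equations (\ref{ex1}) and (\ref{ex2}) disprove the equivalence theorem II of Ref.~\cite{Z2} in its own example. The argument there uses one vector as an eigenvector of both undeformed Hamiltonians, which are different operators.

Neither expression is the energy. We have $\hat H_1\psi_0=\frac16(x-3)\psi_0$, and Eq.~(\ref{RS}) gives $\psi_1=-\frac1{12}(x^2-3)\psi_0$. This adds $-1/24$ to the last coefficient in Eq.~(\ref{ex2}), so
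\begin{equation}\label{gs}
\sum_k\ve_kf^{2k}=-\frac12-\frac{f^2}4-\frac{f^4}{12}+\cdots .
\end{equation}

We now turn to the exact Hamiltonian. The operator
\[
D^2u(x)=\frac{q^{-1}u(q^2x)-(q+q^{-1})u(x)+q\,u(q^{-2}x)}{\eta^2x^2}
\]
preserves each lattice $\Lambda_s=I\cap\{\pm sq^{2j}:j\in\mathbb Z\}$, $s>0$. The site $x$ carries the weight $\eta|x|$, which is the length of the cell between $x/q$ and $qx$. Call this measure $\nu_s$ and its $L^2$ norm $\|\cdot\|_s$. The space $L^2(I)$ is the direct integral of these lattice spaces over $1\le s<q^2$ (compare Ref.~\cite{FLW}).

We identify a lattice function $u$ with its piecewise linear interpolant. Summation by parts shows that $-\half D^2+V$ has the quadratic form
\begin{equation}\label{form}
h_s[u]=\half\int_I|u'|^2dx+\int V|u|^2d\nu_s .
\end{equation}
Its domain $\cQ_s$ has the squared norm $\|u'\|^2+\int w|u|^2d\nu_s$. We require $u$ to be continuous at $0$ on the line and to vanish there on the half-line, as for $H_0$.

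Between neighbouring sites $x_1,x_2$, the mean of $|u|^2$ lies between $\frac16$ and $\frac12$ of $|u(x_1)|^2+|u(x_2)|^2$. So for $g=1$, $w$ or $|x|^{-\gamma}$ the integrals of $g|u|^2$ against $d\nu_s$ and $dx$ are comparable, uniformly in $s$ and bounded $f$. Hence $h_s$ is closed, and $h_s+C\|\cdot\|_s^2$ is uniformly equivalent to the squared norm of $\cQ_s$. The associated self-adjoint operator $H_s$ is the exact Hamiltonian. The Hamiltonian on $L^2(I)$ is the direct integral of the $H_s$.

\medskip
{\bf Spectral Equivalence Theorem~{\it II}}: {\it Let $V$ be admissible. For small $f$ and all $s$, the $n$-th lowest point of the spectrum of $H_s$ is a simple eigenvalue $E_n(f,s)$. The following estimates hold with constants independent of $f$ and $s$.

{\rm(a)} For every $N$,
\begin{equation}\label{asy}
\Bigl|E_n(f,s)-\sum_{k=0}^N\ve_kf^{2k}\Bigr|\le C_Nf^{2N+2}.
\end{equation}

{\rm(b)} If $V$ is analytic, then $|\ve_k|\le(Ck)^{2k}$ for $k\ge1$. For a suitable $c_0>0$ and $N=\lfloor c_0/f\rfloor$, the left side of Eq.~(\ref{asy}) is at most $Ce^{-c/f}$.

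{\rm(c)} Suppose that $V(x)$, and on the line also $V(-x)$, continues analytically from $x>0$ to $|\arg x|<\pi/(m+2)$. On closed subsectors assume the bound $|V|\le C(|x|^{-\gamma}+1+|x|^m)$ and the behaviour $V(\pm x)=c_\pm x^m+o(|x|^m)$ at infinity, where $c_\pm>0$ if $m>0$ and $c_\pm=0$ if $m=0$. Then $E_n$ is real analytic in $s$, and for every $\alpha<\pi/(m+2)$,
\begin{equation}\label{osc}
\sup_{s,s'}|E_n(f,s)-E_n(f,s')|\le C_\alpha\,e^{-\pi\alpha/f}.
\end{equation}}

The proof uses two elementary facts. The first is a sampling inequality,
\begin{equation}\label{samp}
\bigl|\,\|g\|_s-\|g\|\,\bigr|\le q\eta\,\|\theta g\| .
\end{equation}
To see it, replace $g$ on each cell $J$ by its value at the site. The resulting step function has norm $\|g\|_s$. The error in $L^2(J)$ is at most $|J|\,\|g'\|_{L^2(J)}\le q\eta\|\theta g\|_{L^2(J)}$.

The second is compactness. Let $f\to0$ along a sequence, with arbitrary offsets, and let $u$ be bounded in $\cQ_s$. A subsequence converges weakly in the Sobolev space $W^{1,2}$, and locally uniformly, to some $u_\infty$ in the form domain of $H_0$. For each finite $\ell$, and $g=O(|x|^{-\gamma})$ continuous away from $0$,
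\begin{equation}\label{comp}
\int_{|x|\le\ell}g|u|^2d\nu_s\longrightarrow\int_{|x|\le\ell}g|u_\infty|^2dx .
\end{equation}
Away from $0$ these are Riemann sums. Near $0$ the integrands are uniformly bounded by $C|x|^{-\gamma}$ on the line and by $Cx^{1-\gamma}$ on the half-line, and these are integrable. The same holds with $|u|^2$ replaced by $\bar\varphi u$ for a test function $\varphi$.

To prove (a) we first count eigenvalues. Take $E_*$ with $\ve_0<E_*<\Sigma$ below the next eigenvalue of $H_0$. We claim that for small $f$ the spectral subspace of $H_s$ for $(-\infty,E_*]$ has dimension at most $n$. Otherwise there is a sequence $f\to0$ and there are $u$ with $\|u\|_s=1$ and $h_s[u]\le E_*$, orthogonal in $L^2(I)$ to the first $n$ eigenfunctions of $H_0$. For large $|x|$ we have $V-E_*\ge c$. Use this bound for $|x|>\ell$, pass to the limit by Eq.~(\ref{comp}), and let $\ell\to\infty$. The result is
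\[
\int_I\bigl(\half|u_\infty'|^2+(V-E_*)|u_\infty|^2\bigr)dx+c\,(1-\|u_\infty\|^2)\le0,\qquad\|u_\infty\|\le1 .
\]
By orthogonality the integral is positive unless $u_\infty=0$, and in that case the second term is positive. This contradiction proves the claim.

Next take the $\psi_k$ of the $(\tilde x,\tilde p)$ system and put
\[
\Psi=\sum_{k\le N}f^{2k}\psi_k,\qquad \mathcal E=\sum_{k\le N}f^{2k}\ve_k,\qquad r=(-\half D^2+V-\mathcal E)\Psi .
\]
The $\psi_k$ are smooth vectors of $\cD$. Taylor's formula in Eq.~(\ref{avg}), together with Eq.~(\ref{RS}), gives $\|r\|+\|Lr\|\le C_Nf^{2N+2}$.

The restriction of $\Psi$ to $\Lambda_s$ lies in $\cQ_s$. This follows from Eq.~(\ref{samp}) for $w\Psi$, and from the fact that the slopes of its interpolant are averages of $\Psi'$. Summing by parts against any $u\in\cQ_s$ leaves no boundary term. At infinity $u\to0$ and $\Psi'$ is bounded. At the origin either $u(0)=0$, or $u$ and $\Psi'$ are both continuous. So the restriction lies in the domain of $H_s$, and $(H_s-\mathcal E)\Psi=r$ on the lattice. The spectral theorem and Eq.~(\ref{samp}) give
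\begin{equation}\label{dist}
\operatorname{dist}(\mathcal E,\operatorname{spec}H_s)\le\|r\|_s/\|\Psi\|_s\le C(\|r\|+\|Lr\|),
\end{equation}
since $\|\Psi\|_s\to1$. Apply this to each of the first $n$ levels. By the count above, the spectrum below $E_*$ consists of exactly $n$ simple eigenvalues, one near each level. This proves (a).

For (b) we use the classical majorant method on a scale of analytic norms. Put $|\phi|_\alpha=\sum_l\alpha^l\|L^l\phi\|/l!$, and define $|\phi|_\alpha^\cD$ in the same way with the norm of $\cD$. The analyticity established for Theorem~{\it I} and the Leibniz rule give an $\alpha_0\in(0,1]$ such that $|\psi_0|^\cD_{\alpha_0}<\infty$ and, for $\alpha\le\alpha_0$,
\[
|R\phi|_\alpha^\cD\le C|\phi|_\alpha,\qquad|\phi''|_\alpha+|\phi|_\alpha\le C|\phi|_\alpha^\cD .
\]
The function $\alpha\mapsto|\phi|_\alpha$ has non-negative Taylor coefficients, and its $i$-th derivative is $|L^i\phi|_\alpha$. Therefore $|L^i\phi|_{\alpha-d}\le i!\,d^{-i}|\phi|_\alpha$ for $0<d\le\alpha$. By Eq.~(\ref{Hj}),
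\begin{equation}\label{loss}
|\tilde H_j\phi|_{\alpha-d}\le CM^j|\phi|_\alpha^\cD,\qquad M=4/d^2 .
\end{equation}

Given $N\ge1$, take $d=\alpha_0/(2N+2)$, so that $M\le CN^2$. For $k\le N$ set $A_k=M^{-k}|\psi_k|^\cD_{\alpha_0-kd}$ and $B_k=M^{-k}|\ve_k|$. Equations (\ref{RS}) and (\ref{loss}) give
\[
B_k\le C\sum_{j=1}^kA_{k-j},\qquad A_k\le C\sum_{j=1}^k(1+B_j)A_{k-j},
\]
with $C$ independent of $N$. Thus $A_k$ is bounded by the $k$-th Taylor coefficient of the solution $Y(t)$ of
\[
Y=A_0+\frac{Ct}{1-t}\,Y(1+CY).
\]
This solution is analytic at $t=0$ by the implicit function theorem. Hence
\[
|\ve_k|+|\psi_k|^\cD_{\alpha_0-kd}\le(CN)^{2k},\qquad 1\le k\le N .
\]
Taking $N=k$ gives the stated bound on $\ve_k$.

When $Nf$ is small, the expansion of Eq.~(\ref{avg}) converges on each $\psi_k$ by Eq.~(\ref{loss}), and
\[
r=\sum_{k\le N}\ \sum_{j>N-k}f^{2j+2k}\tilde H_j\psi_k-\sum_{\substack{j,k\le N\\ j+k>N}}f^{2j+2k}\ve_j\psi_k .
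\]
Summing geometric series gives $|r|_{\alpha_0/2}\le(CNf)^{2N+2}$. Take $N=\lfloor c_0/f\rfloor$ with $c_0$ small. Then $|\Psi-\psi_0|_{\alpha_0/2}$ and $|\mathcal E-\ve_0|$ are $O(c_0^2)$. So Eq.~(\ref{dist}) still holds, and the point of the spectrum nearest to $\mathcal E$ is $E_n$. The right side of Eq.~(\ref{dist}) is at most $Ce^{-c/f}$, which proves (b).

For (c) we continue the offset to complex values. This combines the complex dilations of Aguilar and Combes \cite{AC} with the argument behind the exponential accuracy of the trapezoidal rule \cite{TW}. On the fixed space $\cQ_s$ define
\[
h_{s,a}[u]=\half e^{-2a}\int_I|u'|^2dx+\int V(e^ax)|u|^2d\nu_s .
\]
By rescaling, $h_{s,a}$ is unitarily equivalent to $h_{s',ib}$ with $s'=se^{\operatorname{Re}a}$ and $b=\operatorname{Im}a$. Let $|b|\le\alpha$, and let $\zeta$ lie in a small closed disc centred at $\ve_0$ that contains no other point of $\operatorname{spec}H_0$. After multiplication by $e^{i(2-m)b/2}$, the kinetic term has phase $-(m+2)b/2$. At infinity $V(e^{ib}x)-\zeta$ then has phase close to $(m+2)b/2$; for $m=0$ this uses $\ve_0<\Sigma=0$. Both phases stay away from $\pm\pi/2$, so
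\begin{equation}\label{gard}
\operatorname{Re}\Bigl\{e^{i(2-m)b/2}\bigl(h_{s,ib}[u]-\zeta\|u\|_s^2\bigr)\Bigr\}
\ge c\,\|u\|_{\cQ_s}^2-C\int_{|x|\le\ell}|x|^{-\gamma}|u|^2d\nu_s .
\end{equation}
Here $c,C,\ell$ do not depend on $f,s,b,\zeta$. The last form is compact. Hence $h_{s,a}-\zeta$ is an analytic family of Fredholm operators $\cQ_s\to\cQ_s^*$ of index zero. The same is true of the undeformed forms, where $dx$ replaces $d\nu_s$.

Fix $\zeta$ on the boundary of the disc. The undeformed family is invertible for real $a$. By the analytic Fredholm theorem, applied in a slightly wider strip, the set of $a$ where it is not invertible is discrete. That set is also invariant under real translations, so it is empty.

It follows that for small $f$ the lattice family is invertible for all $s$, all $|\operatorname{Im}a|\le\alpha$ and all $\zeta$ on the circle. If not, take null vectors with $\|u\|_{\cQ_s}=1$ along a sequence $f\to0$, with $a=ib$ and $\zeta$ convergent. By Eqs.~(\ref{gard}) and (\ref{comp}), their limit $u_\infty$ is non-zero. Testing against the interpolants of functions in $C_c^\infty(I)$ shows that $u_\infty$ is a null vector of the undeformed form. This is impossible.

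The Riesz projection of the disc is therefore analytic in $a$. It has rank one at $a=0$, and so throughout the strip. The enclosed eigenvalue is analytic in the strip, stays in the disc, and equals $E_n(f,se^a)$ for real $a$. It has period $2f$ because $\Lambda_{q^2s}=\Lambda_s$. Shifting the contour bounds its $l$-th Fourier coefficient by $Ce^{-\pi\alpha|l|/f}$. Summing over $l\ne0$ gives Eq.~(\ref{osc}) and completes the proof.

\medskip
We next treat the Coulomb potential $V=-1/x$ on the half-line, where $\ve_0=-1/(2n^2)$. Define polynomials $b_k(\lambda)$ and a function $G$ by
\begin{equation}\label{rec}
b_0=0,\quad b_1=1,\quad b_{k+1}=b_{k-1}-\frac{2\lambda}{[k]}\,b_k,\qquad G(\lambda)=\lim_{k\to\infty}(b_k+b_{k+1}).
\end{equation}
The recursion gives $|b_k|\le\prod_{l\ge1}(1+2|\lambda|/[l])$, and $[l]$ grows geometrically. So the even and odd subsequences converge locally uniformly, and $G$ is entire of order zero with $G(0)=1$. Since $b_k(-\lambda)=(-1)^{k-1}b_k(\lambda)$,
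\begin{equation}\label{blim}
b_k-\half\bigl\{G(\lambda)-(-1)^kG(-\lambda)\bigr\}\longrightarrow0 .
\end{equation}
We also need the theta series
\[
\vartheta_3(v)=\sum_{l\in\mathbb Z}e^{-2\pi^2l^2/f+2\pi ilv/f},\qquad
\vartheta_2(v)=\sum_{l\in\mathbb Z+1/2}e^{-2\pi^2l^2/f+2\pi ilv/f},\qquad
\rho=\frac{\vartheta_2}{\vartheta_3}.
\]
Theta functions occur in the spectral equations of related difference operators, namely the lattice momentum matrix \cite{IS} and the modular oscillator \cite{KS}.

\medskip
{\bf Coulomb Band Theorem~{\it III}}: {\it {\rm(a)} For every $q>1$, $s>0$ and $\lambda>0$, the number $-1/(2\lambda^2)$ is an eigenvalue of $H_s$ if and only if
\begin{equation}\label{quant}
G(\lambda)=\rho(v)\,G(-\lambda),\qquad v=\ln\frac{\eta s}{q^{1/2}\lambda}.
\end{equation}
As $s$ varies, these eigenvalues fill the set where $|G(\lambda)|\le G(-\lambda)\max_{\mathbb R}|\rho|$. The Hamiltonian on $L^2(0,\infty)$ has no negative eigenvalue.

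{\rm(b)} For fixed $n$ and $f\to0$ there is a number $\bar E_n(f)$ such that, uniformly in $s$,
\begin{equation}\label{band}
E_n(f,s)=\bar E_n(f)+\frac{2(-1)^n}{(n\,n!)^2}\Bigl(\frac4f\Bigr)^{2n}e^{-\pi^2/2f}
\Bigl\{\sin\Bigl(\frac\pi f\ln\frac{2fs}n\Bigr)+o(1)\Bigr\}.
\end{equation}}

With $x=\lambda y$ the eigenvalue equation reads
\begin{equation}\label{sturm}
D^2\phi=(1-2\lambda/y)\,\phi .
\end{equation}
We study it for complex $\lambda$ on any lattice $y_j=y_0q^{2j}$ with $y_0>0$. By Eq.~(\ref{rec}) it has the entire solution $\phi(y)=\sum_{k\ge1}b_ky^k/[k]!$, where $[k]!=[1][2]\cdots[k]$. Write $\phi_j=\phi(y_j)$. Any lattice solution $u$ that tends to zero at the origin is a multiple of $\phi$. Indeed, the Wronskian $(u_j\phi_{j+1}-u_{j+1}\phi_j)/(y_{j+1}-y_j)$ is constant and tends to zero as $j\to-\infty$.

For $j\to+\infty$ we use
\[
1/[k]!=\eta^kq^{-k(k+1)/2}\prod_{l\le k}(1-q^{-2l})^{-1}
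\]
and substitute $k=2j+r$. Put $N_j=(\eta y_0)^{2j}q^{2j^2-j}$ and $e^v=\eta y_0q^{-1/2}$. Dominated convergence and Eq.~(\ref{blim}) give
\begin{align}
\lim_{j\to\infty}\frac{\phi_j}{N_j}
&=\frac{1}{2\prod_{l\ge1}(1-q^{-2l})}\sum_{r\in\mathbb Z}e^{-fr^2/2+rv}\bigl\{G(\lambda)-(-1)^rG(-\lambda)\bigr\}\nonumber\\
&=K\bigl\{\vartheta_3(v)G(\lambda)-\vartheta_2(v)G(-\lambda)\bigr\},\qquad K>0 .\label{lim}
\end{align}
The second line is Poisson summation, which also shows that $\vartheta_3(v)>0$ for real $v$.

The solution is normalizable exactly when this limit vanishes. To see this, write Eq.~(\ref{sturm}) as
\[
\phi_{j+1}=c_j\phi_j-q^2\phi_{j-1},\qquad c_j=\frac{N_{j+1}}{N_j}\bigl(1+O(q^{-2j})\bigr).
\]
Take $j$ so large that $|c_j|\ge q^2+2$ from there on. If $|\phi_j|\ge|\phi_{j-1}|$ for one such $j$, the inequality persists and $\phi_{j+1}/\phi_j=c_j+O(1)$. Then $\phi_j/N_j$ has a non-zero limit, and $\phi$ is not normalizable. Otherwise $|\phi_j|$ decreases and $|\phi_j|\le(1+q^2)|\phi_{j-1}|/|c_j|$. Then $\phi_j$ decays faster than any exponential and the limit is zero. In this case $\phi$ lies in the form domain, and summation by parts shows that it is an eigenvector. Taking $y_0=s/\lambda$ proves Eq.~(\ref{quant}).

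All zeros of $G$ are positive. For if $G(\lambda)=0$, choose $v=f/2$, where $\vartheta_2$ vanishes. Then $\phi$ decays, and summation by parts in Eq.~(\ref{sturm}) gives
\[
\int|\phi'|^2dy+\int|\phi|^2d\nu_{y_0}=2\lambda\int y^{-1}|\phi|^2d\nu_{y_0}.
\]
Hadamard's factorization theorem now gives $G(\lambda)=\prod_\zeta(1-\lambda/\zeta)$, over the zeros $\zeta>0$ counted with multiplicity. In particular $G(-\lambda)>0$ for $\lambda>0$. The function $\rho$ is analytic and non-constant on $\mathbb R$, and $\rho(v+f)=-\rho(v)$. This gives the stated set of eigenvalues. It also shows that, for fixed $\lambda$, Eq.~(\ref{quant}) holds only for a discrete set of $s$. So the direct integral has no negative eigenvalue, and (a) is proved.

For (b) we show that, locally uniformly in $\lambda\in\mathbb C$,
\begin{equation}\label{gam}
\mathcal G(\lambda)\equiv(4/f)^\lambda G(\lambda)\longrightarrow1/\Gamma(1-\lambda)\qquad(f\to0).
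\end{equation}
Write $E_n(f,s)=-1/(2\lambda_n(s)^2)$. By Theorem~{\it II}, $\lambda_n(s)=n+O(f^2)$, and $\lambda_n$ is continuous and periodic in $\ln s$. So the variable $v$ of Eq.~(\ref{quant}) takes every real value as $s$ varies. At $v=f/2$ we obtain a zero $\zeta_n=n+O(f^2)$ of $G$.

Two sum rules control the remaining zeros. Expanding Eq.~(\ref{rec}) to second order in $\lambda$ and comparing with the product gives
\begin{equation}\label{sums}
\sum_\zeta\frac1\zeta=\sum_{k\ \rm odd}\frac2{[k]},\qquad
\sum_\zeta\frac1{\zeta^2}=\sum_{k\ \rm odd}\frac4{[k]}\Bigl(\frac1{[k]}+2\sum_{l>k}\frac{(-1)^{l-k}}{[l]}\Bigr).
\end{equation}
In the first, write $1/\sinh t=e^{-t}/t+g(t)$. The function $g$ is bounded and decays exponentially, and $\int_0^\infty g\,dt=\gamma_E+\ln2$, where $\gamma_E$ is Euler's constant. Since $2\sum_{k\ \rm odd}e^{-fk}/k=\ln\coth(f/2)$ and the rest is a Riemann sum of mesh $2f$,
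\begin{equation}\label{s1}
\sum_\zeta\zeta^{-1}=\ln(4/f)+\gamma_E+o(1).
\end{equation}

In the second, the bracket equals $d_k-d_{k+1}+d_{k+2}-\cdots$ with $d_k=1/[k]-1/[k+1]$. By convexity of $1/\sinh t$ it lies between $0$ and $d_k$. So the terms with $k\ge k_0$ contribute at most $4/k_0^2$, uniformly in $f$. As $f\to0$ the bracket tends to $\int_0^1t^{k-1}(1-t)(1+t)^{-1}dt$. Therefore
\begin{equation}\label{s2}
\sum_\zeta\zeta^{-2}\longrightarrow4\int_0^1\operatorname{artanh}t\,\Bigl(\frac1t-\frac2{1+t}\Bigr)dt=4\Bigl(\frac{\pi^2}8-\frac{\pi^2}{12}\Bigr)=\frac{\pi^2}6 .
\end{equation}

For each fixed $N$, the zeros other than $\zeta_1,\dots,\zeta_N$ thus have a sum of inverse squares tending to $\sum_{n>N}n^{-2}$. Since they are positive and $|\ln\{(1-z)e^z\}|\le|z|^2$ for $|z|\le\half$, we get
\[
\prod_\zeta(1-\lambda/\zeta)e^{\lambda/\zeta}\longrightarrow\prod_{n\ge1}(1-\lambda/n)e^{\lambda/n}=\frac{e^{\gamma_E\lambda}}{\Gamma(1-\lambda)} .
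\]
With Eq.~(\ref{s1}) this proves Eq.~(\ref{gam}). The derivatives converge as well.

The quantization condition now reads $\mathcal G(\lambda)=\rho\,(4/f)^{2\lambda}\mathcal G(-\lambda)$. At $\lambda=\lambda_n(s)=n+O(f^2)$ we have, up to factors $1+o(1)$,
\[
\mathcal G(\lambda)\simeq(-1)^n(n-1)!\,(\lambda-\zeta_n),\qquad
\mathcal G(-\lambda)\simeq\frac1{n!},\qquad(4/f)^{2\lambda}\simeq(4/f)^{2n}.
\]
Moreover
\[
\rho(v)=2e^{-\pi^2/2f}\bigl\{\cos(\pi v/f)+o(1)\bigr\},\qquad
\frac{\pi v}f=\frac\pi f\ln\frac{2fs}n-\frac\pi2+O(f).
\]
Put $\bar E_n=-1/(2\zeta_n^2)$, so that $E_n-\bar E_n\simeq(\lambda-\zeta_n)/n^3$. Equation (\ref{band}) follows, and the theorem is proved.

\medskip
The $n$-th Coulomb level is thus a band of width
\begin{equation}
\sup_sE_n-\inf_sE_n=\frac{4}{(n\,n!)^2}\Bigl(\frac4f\Bigr)^{2n}e^{-\pi^2/2f}\,\bigl(1+o(1)\bigr).
\end{equation}
For $m=0$, Theorem~{\it II}(c) allows every exponent below $\pi^2/2$, so that range is optimal. No formula independent of $s$, and in particular no summation of the perturbation series, can have a uniform error smaller than half this width.

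Energy shifts may therefore be calculated in either system and to any order, provided the full recursion (\ref{RS}) is used in place of an expectation value. The result is the asymptotic expansion of the exact level on every lattice; for example, Eq.~(\ref{gs}) gives the Coulomb ground state with error $O(f^6)$. The theorems do not cover exponentially growing potentials such as the Morse potential. Whether the series diverges, and whether the exponent in Theorem~{\it II}(c) is also optimal for $m>0$, are left open.

\begin{thebibliography}{99}
\bibitem{Heb} A. Hebecker, S. Schreckenberg, J. Schwenk, W. Weich and J. Wess, Z. Phys. C 64 (1994) 355.
\bibitem{FLW} M. Fichtm\"uller, A. Lorek and J. Wess, {\it $q$-deformed phase space and its lattice structure}, hep-th/9511106.
\bibitem{ZO} J.-z. Zhang and P. Osland, {\it Perturbative aspects of $q$-deformed dynamics}, hep-th/0102014.
\bibitem{Z1} J.-z. Zhang, {\it Perturbative equivalent theorem in $q$-deformed dynamics}, hep-th/0108111.
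\bibitem{Z2} J.-z. Zhang, {\it Perturbation foundation of $q$-deformed dynamics}, hep-th/0211051.
\bibitem{Sch} K. Schm\"udgen, {\it Operator representations of a $q$-deformed Heisenberg algebra}, math/9805131.
\bibitem{Dick} R. Dick, A. Pollok-Narayanan, H. Steinacker and J. Wess, {\it Convergent perturbation theory for a $q$-deformed anharmonic oscillator}, math/9808024.
\bibitem{FF} J. Feigenbaum and P. G. O. Freund, {\it A $q$-deformation of the Coulomb problem}, hep-th/9507116.
\bibitem{Louko} J. Louko, S. P. Philpott and M. D. Waller, {\it Singularity resolution by lattice shifts in discretised quantum mechanics}, arXiv:1309.3183.
\bibitem{Gued} S. L. Guedezounme, D. Ousmane Samary and D. Sabi Takou, {\it The two-dimensional harmonic oscillator on a noncommutative square lattice: spectrum, doublers and coherent states}, arXiv:2612.00310.
\bibitem{CZ} T. Curtright and C. Zachos, Phys. Lett. B 243 (1990) 237.
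\bibitem{Fio} G. Fiore, J. Math. Phys. 39 (1998) 3437.
\bibitem{AC} J. Aguilar and J. M. Combes, Commun. Math. Phys. 22 (1971) 269.
\bibitem{TW} L. N. Trefethen and J. A. C. Weideman, SIAM Rev. 56 (2014) 385.
\bibitem{IS} M. E. H. Ismail and F. \v{S}tampach, {\it Spectral analysis of two doubly infinite Jacobi matrices with exponential entries}, arXiv:1605.00393.
\bibitem{KS} R. M. Kashaev and S. M. Sergeev, {\it Spectral equations for the modular oscillator}, arXiv:1703.06016.
\end{thebibliography}

\end{document}
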